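\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bA}{\mathbf A}

\title{Conics in sextic surfaces with lines or singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth sextic $K3$-surface in $\PP^4$ containing a line has at most $249$ conics, as conjectured by Degtyarev, Itenberg, and Ottem, and that exactly two surfaces attain this bound. We also extend Degtyarev's bound of $285$ conics, together with his list of surfaces with more than $260$, to all sextic surfaces in $\PP^4$ with finitely many conics. As a consequence, the maximal number of planes in a nodal cubic fourfold is $285$.
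\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. A \emph{sextic} is an irreducible surface $X\subset\PP^4$ of degree six that lies in no hyperplane. A \emph{$K3$-sextic} is a complete intersection of a quadric and a cubic with at worst rational double points. On a smooth $K3$-sextic, a pair of intersecting lines counts as a conic. On all other surfaces, we count the smooth conics.

\subsection{The principal result}
The largest configurations of lines on $K3$-sextics are known: the maximum is $42$ for smooth surfaces (A.~Degtyarev \cite{lines}) and $36$ for singular ones (A.~Degtyarev and S.~Rams \cite{DR}). For conics, Degtyarev \cite{conics} showed that only three smooth $K3$-sextics have more than $260$. They are $X_{285}$, $X_{261}$, and $Y_{261}$, the subscript being the number of conics, and they contain no lines. He conjectured that the next value is $249$. Among the surfaces with $249$ conics are two, $X_{42,60}$ and $Y_{42,60}$, with $42$ lines.

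Thus, the maximal number of conics in the presence of a line was known to lie between $249$ and $260$. Degtyarev, I.~Itenberg, and J.~C.~Ottem \cite[Example 9.3]{DIO} conjectured that it is $249$. (For smooth quartics, the overall maximum is $800$ and the maximum in the presence of lines is $720$, see \cite{quartics}.) We prove this conjecture and, at the same time, remove the hypotheses that the surface be smooth and $K3$.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Let $X\subset\PP^4$ be a sextic with finitely many conics.
\begin{enumerate}
\item If $X$ has more than $243$ conics, then $X$ is a smooth $K3$-sextic of Picard rank $20$.
\item If $X$ has at least $249$ conics, then either $X$ contains no lines and lies on a smooth quadric, or $X$ is projectively equivalent to $X_{42,60}$ or $Y_{42,60}$.
\end{enumerate}
In particular, the maximal finite number of conics in a sextic containing a line is $249$.
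\end{theorem}

\begin{corollary}[see \S\ref{proof.main}]\label{cor.all}
Up to projective equivalence, $X_{285}$, $X_{261}$, and $Y_{261}$ are the only sextics, with arbitrary singularities, whose number of conics is finite and greater than $260$.
\end{corollary}

A cubic fourfold is \emph{nodal} if it is singular and all its singular points are ordinary double points. It is shown in \cite{DIO} that a nodal cubic has at most $302$ planes, and $291$ is proposed there as the sharp bound. The actual maximum is smaller; see Remark~\ref{rem.291} for the discrepancy.

\begin{corollary}[see \S\ref{proof.cubic}]\label{cor.cubic}
A nodal cubic fourfold contains at most $285$ planes. Up to projective equivalence, exactly one attains this bound.
\end{corollary}

We do not settle the conjecture of \cite{conics} in full. A surface with $250$ to $260$ conics would have to be a smooth $K3$-sextic of Picard rank $20$ without lines, and this case remains open.

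Instead of enumerating vectors in Niemeier lattices, we treat the conics as a spherical code. The starting point is the positivity argument of Delsarte, Goethals, and Seidel \cite{DGS}; splitting it along a fixed vector is in the spirit of \cite{BV}. Alone, that argument gives $307$. We combine it with identities that come from lines and from hyperplane sections made of three conics. The only computer-aided ingredients of Theorem~\ref{th.main} are the classification results quoted in \S\ref{s.known}.

\subsection{Contents of the paper}
In \S\ref{S.red} we pass from curves to vectors, and in \S\ref{S.ineq} we derive the basic inequalities. Smooth $K3$-sextics are treated in \S\ref{S.many} and \S\ref{S.few}, singular ones in \S\ref{S.sing}, and all remaining surfaces in \S\ref{S.other}. The statements above are deduced in \S\ref{S.proofs}.

\section{The reduction}\label{S.red}

\subsection{Conics as vectors}\label{s.vectors}
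Let $X$ be a $K3$-sextic, $\NS$ the N\'eron--Severi lattice of its minimal resolution, and $h\in\NS$ the polarization. A class $p$ is \emph{$j$-isotropic} if $p^2=0$ and $p\cdot h=j$. There are no $2$-isotropic classes, hence no $1$-isotropic ones, see \cite{SD}. Conversely, a primitive hyperbolic sublattice of the $K3$-lattice, with a class $h$ of square $6$ and without $2$-isotropic classes, comes from a $K3$-sextic, see \cite[\S2]{DR}. The surface is smooth if and only if the set of \emph{roots}
\[
\Delta:=\{r\in\NS\mid r^2=-2,\ r\cdot h=0\}
\]
is empty.

A \emph{line class} (\emph{conic class}) is a class of square $-2$ and degree $1$ (respectively, $2$). Let $N=N(X)$ be the number of orbits of conic classes under the Weyl group $W(\Delta)$. If $X$ is smooth, $N$ is the number of conics. In general it is an upper bound, because the classes of smooth conics lie in one closed Weyl chamber. Every orbit of line classes contains the class of a line, see \cite[\S2]{DR}.

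Let $V$ be $h^\perp\otimes\R$ with the Euclidean product $\ip{x,x'}:=-x\cdot x'$. We regard it as a subspace of $\R^{19}$. To a conic class $c$ and a line class $\ell$ we assign the vectors $x:=c-\frac13h$ and $y:=\frac16h-\ell$. Then
\begin{equation}\label{eq.products}
\ip{x,x'}=\tfrac23-c\cdot c',\qquad
\ip{x,y}=c\cdot\ell-\tfrac13,\qquad
\ip{y,y'}=\tfrac16-\ell\cdot\ell'.
\end{equation}
In particular, $|x|^2=\frac83$ and $|y|^2=\frac{13}6$. A \emph{code} is a set of vectors of square $\frac83$ whose pairwise products lie in $\{\frac23,-\frac13,-\frac43\}$.

\begin{lemma}\label{lem.code}
Conic classes from pairwise distinct orbits form a code. Furthermore, $|c\cdot r|\le1$ for each conic class $c$ and root $r$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $-1\le c\cdot c'\le3$ for $c\ne c'$, and $|c\cdot r|\le2$. If $c\cdot c'=-1$, then $c-c'$ is a root whose reflection takes $c$ to $c'$. If $c\cdot c'=3$ or $c\cdot r=\pm2$, then $h-c-c'$ or $c\pm r$ is $2$-isotropic.
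\end{proof}

\subsection{Special sextics}\label{s.special}
Let $X$ be smooth, with $m$ lines. Following \cite{DR}, we call $X$ \emph{special} if it has a $3$-isotropic class. A sextic on a singular quadric is special, since a plane of the quadric meets it in a cubic curve.

Assume first that $X$ is not special. Then no three lines meet pairwise, as their sum would be $3$-isotropic. Likewise, the largest value $c\cdot\ell=2$ allowed by \eqref{eq.products} would make $c+\ell$ a $3$-isotropic class. Hence
\begin{equation}\label{eq.cl}
c\cdot\ell\in\{0,1\},\quad\text{unless $\ell$ is a component of $c$ and $c\cdot\ell=-1$.}
\end{equation}
Let $y_1,\dots,y_m$ be the vectors of the lines and $v_1,\dots,v_m$ their valencies, and put $s:=\sum y_i$ and $k:=\frac16m+2$. The number $E$ of pairs of intersecting lines is the number of reducible conics, and
\begin{equation}\label{eq.s}
\ip{s,y_i}=k-v_i,\qquad E=m+\tfrac1{12}m^2-\tfrac12|s|^2.
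\end{equation}

Now let $p$ be a $3$-isotropic class. It is nef, as otherwise a reflection would produce an isotropic class of smaller positive degree. Thus, $|p|$ and $|h-p|$ are pencils of cubic curves of genus one. There is no other $3$-isotropic class $p'$: we would have $p\cdot p'\in\{1,2\}$, and $p-p'$ or $h-p-p'$ would be a root.

Each line is a fiber component of exactly one of the two pencils. The conics with $c\cdot p\ne1$ are the residuals of the lines in their fibers, so there are exactly $m$ of them. The other conics lie in the hyperplane $(p-\frac12h)^\perp\subset V$. They satisfy \eqref{eq.cl}, since $c\cdot\ell=2$ would force $c+\ell\in\{p,h-p\}$.

\subsection{Sextics with more than $36$ lines}\label{s.known}
We use the following known facts.

\begin{theorem}\label{th.known}
Let $X$ be a $K3$-sextic.
\begin{enumerate}
\item If $X$ is singular, it has at most $36$ lines \cite[Theorem 1.1]{DR}.
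\item If $X$ is smooth and has more than $36$ lines, its graph of lines is one of two graphs $\Psi_{38}$, $\Psi_{42}$, with $38$ or $42$ vertices. Both contain triangles. For $\Psi_{42}$, the primitive sublattice $\mathcal F\subset\NS$ spanned rationally by $h$ and the lines has rank $19$ and determinant $54$ \cite[Theorem 1.2, Table 1]{lines}.
\item If $X$ is smooth of Picard rank $20$, then $|{\det\NS}|\ge48$ unless $X$ is $X_{42,60}$ or $Y_{42,60}$ \cite[Theorem 1.5]{models}.
\item These two surfaces have $42$ lines and $249$ conics each. The lattice $\mathcal F$ has $213$ conic classes, and $\Psi_{38}$ has $153$ edges \cite[\S8.2]{conics}.
\end{enumerate}
\end{theorem}

In particular, a smooth non-special sextic has at most $36$ lines.

\section{The inequalities}\label{S.ineq}

\subsection{Moments}
Let $\psi$ be a finitely supported real function on the sphere $|x|^2=\frac83$ in $\R^n$, $n\le19$. Its moments are
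\[
w_\psi:=\sum\psi(x),\quad \sigma_\psi:=\sum\psi(x)x,\quad
A_\psi:=\sum\psi(x)x^{\otimes2},\quad B_\psi:=\sum\psi(x)x^{\otimes3}.
\]
We mark the traceless part of a symmetric tensor with $^\circ$. In degrees $2$ and $3$,
\[
|A|^2=|A^\circ|^2+\tfrac1n(\tr A)^2,\qquad |B|^2=|B^\circ|^2+\tfrac3{n+2}|{\tr B}|^2.
\]
Put
\[
q(u):=\bigl(u-\tfrac23\bigr)\bigl(u+\tfrac13\bigr),\qquad
f(u):=\bigl(u+\tfrac43\bigr)q(u)=u^3+u^2-\tfrac23u-\tfrac8{27}.
\]
Summing over all ordered pairs of points, we obtain
\begin{align}
Q(\psi,\psi')&:=\sum\psi(x)\psi'(x')q(\ip{x,x'})
 =\ip{A_\psi,A_{\psi'}}-\tfrac13\ip{\sigma_\psi,\sigma_{\psi'}}-\tfrac29w_\psi w_{\psi'},\label{eq.Q}\\
F(\psi)&:=\sum\psi(x)\psi(x')f(\ip{x,x'})
 =|B_\psi^\circ|^2+|A_\psi^\circ|^2+\kappa_n|\sigma_\psi|^2+\varphi_nw_\psi^2,\label{eq.F}
\end{align}
where
\[
\kappa_n:=\frac{64}{3(n+2)}-\frac23>0,\qquad \varphi_n:=\frac{8(24-n)}{27n}>0.
\]
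Thus, $\kappa_{18}=\frac25$, $\varphi_{18}=\frac8{81}$, $\kappa_{19}=\frac{22}{63}$, and $\varphi_{19}=\frac{40}{513}$.

If $\psi$ is supported on a code, then $F(\psi)=24\sum\psi(x)^2$. Taking $\psi=1$ gives the following case of the bound of \cite{DGS}.

\begin{lemma}\label{lem.DGS}
A code in $\R^n$, $n\le19$, has at most $81n/(24-n)$ elements. In particular, it has at most $243$ if $n=18$ and at most $113$ if $n=14$.\qed
\end{lemma}

\subsection{Triples}
Let $X$ be a smooth $K3$-sextic and $\CC$ its code of conics. If $c\cdot c'=2$, then $h-c-c'$ is also a conic. Hence, each pair in $\CC$ with product $-\frac43$ lies in a unique \emph{triple} $\{x,x',x''\}\subset\CC$ with $x+x'+x''=0$. Since $q(\frac83)=6$ and $q(-\frac43)=2$, functions on $\CC$ satisfy
\begin{equation}\label{eq.triples}
Q(\psi,\psi')=6\sum_x\psi(x)\psi'(x)+2\sum_{(x,x')}\psi(x)\psi'(x'),
\end{equation}
where the last sum runs over the ordered pairs of distinct elements of a triple.

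\subsection{A test polynomial}
Given vectors $y_1,\dots,y_m\in\R^n$ of a common square $\omega$, put $s:=\sum y_i$ and $g_{ij}:=\ip{y_i,y_j}$, and define
\begin{align*}
P(x)&:=\sum_iq(\ip{x,y_i})\bigl(\tfrac89-\tfrac13\ip{x,y_i}\bigr),\qquad
\pi:=m\Bigl(\frac{8\omega}{3n}-\frac{16}{81}\Bigr),\\
\nu&:=\sum_{i,j}\Bigl(g_{ij}^2+\frac{g_{ij}^3}9\Bigr)-\frac{m^2\omega^2}n
 +\biggl[\frac1{\kappa_n}\Bigl(\frac29+\frac{8\omega}{3n+6}\Bigr)^2-\frac{\omega^2}{3n+6}\biggr]|s|^2.
\end{align*}
If the $y_i$ come from all lines of a smooth $K3$-sextic and a conic $x$ satisfies \eqref{eq.cl}, then $P(x)=0$ for $x$ irreducible and $P(x)=\frac{16}3$ for $x$ reducible.

\begin{lemma}\label{lem.test}
One has $\nu\ge0$. If a code in $\R^n$ consists of $a$ points with $P=0$ and $b$ points with $P=\frac{16}3$, then, with $w:=a+\frac13b$,
\begin{gather}
a(\varphi_n\nu+\pi^2)\le24\nu,\label{eq.one}\\
\varphi_nw^2+(6\pi-24)w\le\tfrac{16}3b+9\nu.\label{eq.two}
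\end{gather}
\end{lemma}

\begin{proof}
We have $q(u)(\frac89-\frac13u)=-\frac13u^3+u^2-\frac29u-\frac{16}{81}$. Separating the traces, we get
\[
\sum\psi P-\pi w_\psi=-\tfrac13\bigl\langle(\textstyle\sum y_i^{\otimes3})^\circ,B_\psi^\circ\bigr\rangle
+\bigl\langle(\sum y_i^{\otimes2})^\circ,A_\psi^\circ\bigr\rangle
-\bigl(\tfrac29+\tfrac{8\omega}{3n+6}\bigr)\ip{s,\sigma_\psi}.
\]
The right-hand side is a linear functional whose squared norm with respect to the form $|B^\circ|^2+|A^\circ|^2+\kappa_n|\sigma|^2$ is $\nu$. By \eqref{eq.F},
\[
\Bigl(\sum\psi P-\pi w_\psi\Bigr)^2\le\nu\bigl(F(\psi)-\varphi_nw_\psi^2\bigr).
\]
The weights $1$ and $0$ on the two parts of the code give \eqref{eq.one}. For the weights $1$ and $\frac13$, we have $F(\psi)=24w-\frac{16}3b$. The AM--GM inequality then gives $6(\pi w-\frac{16}9b)\le9\nu+F(\psi)-\varphi_nw^2$, which is \eqref{eq.two}.
\end{proof}

\section{Sextics with many lines and special sextics}\label{S.many}

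In this section, $X$ is a smooth $K3$-sextic with $m$ lines and $N$ conics.

\subsection{Non-special sextics}
Here Lemma~\ref{lem.test} applies to all of $\CC$, with $b=E$. By \eqref{eq.products} and \eqref{eq.s},
\begin{equation}\label{eq.gram}
\sum g_{ij}^2=6m+\tfrac5{36}m^2-\tfrac23|s|^2,\qquad
\sum g_{ij}^3=9m-\tfrac5{54}m^2+\tfrac7{12}|s|^2.
\end{equation}

\begin{proposition}\label{prop.many}
If $X$ is not special and $m\ge16$, then $N\le248$.
\end{proposition}

\begin{proof}
Take $n=19$. Then $\pi\ge\pi_0:=0.1065m$ and, by \eqref{eq.gram},
\[
\nu\le\nu_0+\tfrac1{30}|s|^2,\qquad\nu_0:=7m-0.1184m^2.
\]
Let $16\le m\le35$, so that $\nu_0>81$. The function $\nu\mapsto24\nu/(\varphi_{19}\nu+\pi_0^2)$ is increasing. For $\nu\ge\nu_0$, its derivative is at most $6/(\varphi_{19}\nu)<1$. Hence, \eqref{eq.one} and \eqref{eq.s} give
\[
N\le\frac{24\nu_0}{\varphi_{19}\nu_0+\pi_0^2}+m+\frac{m^2}{12}.
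\]
After cancelling $m$, the first term is a decreasing linear function divided by a positive increasing one. So the bound is convex in $m$. It is less than $248.8$ at $m=16$ and less than $247.8$ at $m=35$.

If $m=36$ and $N\ge249$, then $b\le144$ and $w\ge153$. The left-hand side of \eqref{eq.two} exceeds $1672$, whereas the right-hand side is less than $1656$.
\end{proof}

The next statement is needed for singular surfaces.

\begin{proposition}\label{prop.19}
If $X$ is not special and has Picard rank at most $19$, then $m+N\le243$.
\end{proposition}

\begin{proof}
Take $n=18$; by Lemma~\ref{lem.DGS}, we can assume $m>0$. Now $\pi=\frac{10}{81}m$ and $\nu\le7m-\frac{257}{1944}m^2$, since the coefficient of $|s|^2$ in $\nu$ is negative. By \eqref{eq.one},
\[
m+N\le243\,\frac{13608-257m}{13608+43m}+2m+\frac{m^2}{12}.
\]
This convex function equals $243$ at $m=0$ and is less than $243$ at $m=34$.

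Assume that $m+N\ge244$. For $m=35$, we have $b\le137$ and $w\ge117\frac23$, and \eqref{eq.two} gives $1594\le1479$. For $m=36$, we have $b\le144$ and $w\ge112$, and \eqref{eq.two} gives $1537\le1494$. Both are false.
\end{proof}

\subsection{Special sextics}

\begin{proposition}\label{prop.special}
If $X$ is special and is neither $X_{42,60}$ nor $Y_{42,60}$, then $N\le248$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem.test}, with $n=18$, to the conics in the hyperplane $(p-\frac12h)^\perp$ and to the projections of the $y_i$ to this hyperplane. By \S\ref{s.special}, $N=m+a+b$, where $b$ is the number of intersecting pairs of lines from different pencils.

The projections have square $2$. Their products are $-\ell\cdot\ell'$ within a pencil and $\frac13-\ell\cdot\ell'$ across the pencils. If the pencils contain $m_1$ and $m_2$ lines, then
\[
\sum\bigl(g_{ij}^2+\tfrac19g_{ij}^3\bigr)=\tfrac{20}3m+\tfrac{200}{243}m_1m_2-\tfrac{32}{27}b-\tfrac89|s|^2.
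\]
The bracket in the definition of $\nu$ is less than $\frac89$, and $m_1m_2\le\frac14m^2$. Hence,
\begin{equation}\label{eq.nu.special}
\pi=\tfrac8{81}m,\qquad \nu\le\tfrac{20}3m-\tfrac4{243}m^2-\tfrac{32}{27}b.
\end{equation}

\emph{The case $m\le36$.} By Lemma~\ref{lem.DGS}, we can assume $m>0$. Put $t:=\nu+\frac8{81}m^2$. Then \eqref{eq.one} and \eqref{eq.nu.special} read
\[
a\le243-24m^2/t,\qquad b\le\tfrac{45}8m+\tfrac5{72}m^2-\tfrac{27}{32}t.
\]
Since $24m^2/t+\frac{27}{32}t\ge9m$, we obtain $N\le243-\frac{19}8m+\frac5{72}m^2\le247.5$.

\emph{The case $m=38$.} A reducible fiber consists either of a line and a smooth conic, with Euler number at least $2$, or of three pairwise intersecting lines, with Euler number at least $3$. Let $j$ be the total number of fibers of the former kind in the two pencils. Then $38+j\le48$, and $38-j\ge28$ edges of $\Psi_{38}$ join lines of the same pencil. Thus, $b\le153-28=125$.

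If $N\ge249$, then $w\ge211-\frac23b$. By \eqref{eq.two} and \eqref{eq.nu.special},
\[
\tfrac8{81}w^2-\tfrac{40}{27}w+\tfrac{16}3b<2067.
\]
In the given range, the left-hand side is smallest at $b=125$, $w=127\frac23$, where it exceeds $2087$. This is a contradiction.

\emph{The case $m=42$.} We use Theorem~\ref{th.known}. If $\NS=\mathcal F$, then $N=213$. Otherwise, the projection of $\NS$ to the line $\mathcal F^\perp\subset V$ is generated by a vector of square $z=|{\det\NS}|/54\ge\frac89$. Since $4z>\frac83$, a conic outside $\mathcal F$ projects to this vector or to its negative.

Take $j>0$ conics with the same nonzero projection and subtract the projection from each. The resulting vectors have square $\frac83-z$ and pairwise products at most $\frac23-z$. Squaring their sum, we get $j(z-\frac23)\le2$, so that $j\le9$. Hence, $N\le213+18$.
\end{proof}

\section{Sextics with few lines}\label{S.few}

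When there are few lines, Lemma~\ref{lem.test} is too weak and we have to count triples.

\begin{theorem}\label{th.few}
A smooth non-special $K3$-sextic with $1\le m\le15$ lines has at most $248$ conics.
\end{theorem}

Fix a line $\ell$ with vector $y$ and valency $v$. By \eqref{eq.cl}, $\CC$ splits into the layers
\[
L_j:=\{c\mid c\cdot\ell=j\},\qquad j=1,0,-1,
\]
of sizes $n_1$, $n_0$, and $v$. The three conics of a triple add up to $h$. So their intersections with $\ell$ are $(1,0,0)$ or $(1,1,-1)$. We write $x^\perp$ for the projection of $x\in\R^{19}$ to $y^\perp\cong\R^{18}$.

\subsection{A line of valency at most one}
Assume that $v\le1$, and let $\tau$ be the number of triples of type $(1,1,-1)$. They all contain the only conic $x\in L_{-1}$. If $\{x,x',x''\}$ and $\{x,z',z''\}$ are two of them, then $\ip{z',x'+x''}=\frac43$. This forces $\ip{z',x'}=\ip{z',x''}=\frac23$, and similarly for $z''$. Hence, the differences $x'-x''$ are orthogonal to each other, as well as to $x$ and $y$. Thus, $\tau\le17$.

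One has $|x^\perp|^2=\frac{32}{13}$ on $L_1$ and $|x^\perp|^2=\frac{34}{13}$ on $L_0$. Let $\sigma_j$ and $M_j$ be the first moment and the traceless second moment, in $\R^{18}$, of the vectors $x^\perp$, $x\in L_j$. Let $1_j$ be the indicator of $L_j$. We expand $Q(1_1,1_1)$, $Q(1_0,1_0-1_1)$, and $F(1_0)$ in powers of $\ip{x^\perp,x'^\perp}$, and evaluate the first two by \eqref{eq.triples}:
\begin{align*}
|M_1|^2+\tfrac1{13}|\sigma_1|^2+\tfrac{134}{1521}n_1^2&=6n_1+4\tau,\\
|M_0|^2-\ip{M_0,M_1}-\tfrac3{13}|\sigma_0|^2+\tfrac7{13}\ip{\sigma_0,\sigma_1}
 +\tfrac{218}{1521}n_0^2-\tfrac{274}{1521}n_0n_1&=6n_0,\\
0.4698|\sigma_0|^2+0.1107n_0^2&\le24n_0.
\end{align*}
In the last line, the traceless parts are dropped. Its coefficients are rounded down from $f'(\theta)+\frac3{20}\rho^2$ and $f(\theta)+\frac1{18}(3\theta+1)\rho^2$, where $\theta=\frac2{39}$ and $\rho=\frac{34}{13}$.

Add the three lines with the coefficients $8$, $1$, and $\frac34$. The resulting quadratic forms in $(M_0,M_1)$ and in $(\sigma_0,\sigma_1)$ are positive definite. Therefore,
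\[
0.226n_0^2-0.181n_0n_1+0.704n_1^2\le24n_0+48n_1+544.
\]
The maximum of $n_0+n_1$ on this ellipse is less than $247.2$. Hence, $N\le248$.

\subsection{An inequality for each line}
From now on, we assume that all valencies are at least $2$ and that $N\ge249$. Let $\sigma$ and $A$ be the moments of the function $1$ on $\CC$. By \eqref{eq.F},
\begin{equation}\label{eq.budget}
|A^\circ|^2+\tfrac{22}{63}|\sigma|^2\le24N-\tfrac{40}{513}N^2<1141.7.
\end{equation}

Let $\chi$ take the values $10$, $-1$, $-6$ on $L_1$, $L_0$, $L_{-1}$. The sum of the three pairwise products of its values on a triple is $-19$ or $-20$. Since there are $\frac1{12}(Q(1,1)-6N)$ triples, \eqref{eq.triples} gives
\begin{equation}\label{eq.chi}
Q(\chi,\chi)+\tfrac{19}3Q(1,1)\le600n_1+6n_0+216v+38N.
\end{equation}

To estimate the left-hand side, put
\[
\xi:=\ip{\sigma,y},\qquad \eta:=\ip{A^\circ y,y},\qquad
\ba:=(A^\circ y)^\perp,\qquad \be:=\sum_{x\in L_{-1}}x^\perp=-\sum_{j}y_j^\perp,
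\]
where $j$ runs over the $v$ lines meeting $\ell$. These lines are pairwise skew. From \eqref{eq.products} we find
\begin{equation}\label{eq.eta}
n_1=\tfrac13N+\xi+v,\qquad \eta=2v+\tfrac13\xi-\tfrac{14}{171}N,\qquad |\be|^2=2v-\tfrac2{13}v^2.
\end{equation}
In particular, the right-hand side of \eqref{eq.chi} equals $242N+594\xi+804v$.

On $\CC$, with $u:=\ip{x,y}$, we have
\[
\chi=11u+\tfrac83+6\cdot1_{-1},\qquad \chi u=\tfrac{19}3u+\tfrac{22}9+14\cdot1_{-1}.
\]
Hence,
\begin{gather*}
w:=w_\chi=\tfrac83N+11\xi+6v,\qquad
\beta:=\ip{\sigma_\chi,y}=\tfrac{22}9N+\tfrac{19}3\xi+14v,\\
\alpha:=\ip{A_\chi y,y}/|y|^2=\tfrac6{13}\bigl(\tfrac{38}{27}N+\tfrac{41}9\xi-6v\bigr),\\
\sigma_\chi^\perp=11\ba+\tfrac83\sigma^\perp+6\be,\qquad
(A_\chi y)^\perp=\tfrac{19}3\ba+\tfrac{22}9\sigma^\perp+14\be.
\end{gather*}
Splitting $A_\chi$ along $\R y\oplus y^\perp$, we get
\[
|A_\chi|^2\ge\alpha^2+\tfrac{12}{13}\bigl|(A_\chi y)^\perp\bigr|^2+\tfrac1{18}\bigl(\tfrac83w-\alpha\bigr)^2.
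\]
Besides, $Q(1,1)=|A^\circ|^2-\frac13|\sigma|^2+\frac{26}{171}N^2$. Substituting into \eqref{eq.Q} and \eqref{eq.chi}, we obtain
\begin{multline}\label{eq.line}
S+\tfrac{19}3|A^\circ|^2-\tfrac{19}9|\sigma|^2-\tfrac{43}{13}|\ba|^2+\tfrac{368}{117}|\sigma^\perp|^2+\tfrac{2196}{13}|\be|^2\\
+\tfrac{352}{39}\ip{\ba,\sigma}+\tfrac{1556}{13}\ip{\ba,\be}+\tfrac{2048}{39}\ip{\sigma,\be}\le0,
\end{multline}
where
\[
S:=\alpha^2+\tfrac1{18}\bigl(\tfrac83w-\alpha\bigr)^2-\tfrac2{13}\beta^2-\tfrac29w^2+\tfrac{26}{27}N^2-242N-594\xi-804v.
\]

\subsection{Summation over the lines}
We attach the index $i$ to the quantities defined by the $i$-th line and denote averages over the lines by a bar. Put $d:=k-\bar v$. By \eqref{eq.s}, $|s|^2=md$ and $0\le d\le\frac16m$. We have
\begin{gather*}
|\sigma^\perp|^2=|\sigma|^2-\tfrac6{13}\xi^2,\qquad
\ip{\ba,\sigma}=\ip{A^\circ y,\sigma}-\tfrac6{13}\eta\xi,\\
\sum_i\ip{\sigma,\be_i}=-\tfrac{18}{13}\sum_iv_i\xi_i,
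\end{gather*}
the last because $y_j^\perp=y_j+\frac5{13}y$ for a line meeting $\ell$. Accordingly, define
\[
R:=S-\tfrac6{13}\bigl(\tfrac{368}{117}\xi^2+\tfrac{352}{39}\eta\xi\bigr)-\tfrac{18}{13}\cdot\tfrac{2048}{39}v\xi+\tfrac{2196}{13}|\be|^2.
\]
By \eqref{eq.eta}, this is a polynomial in $N$, $\xi$, $v$. With its coefficients rounded to six digits,
\begin{multline*}
R=1.20491N^2+4.82231N\xi+9.71598\xi^2-242N-594\xi\\
-(7.76332N+92.5128\xi+804)v-10.9139v^2+168.923|\be|^2.
\end{multline*}
Sum \eqref{eq.line} over all lines and add ten times \eqref{eq.budget}:
\begin{multline}\label{eq.sum}
\sum_i\Bigl(R_i-\tfrac{43}{13}|\ba_i|^2+\tfrac{1556}{13}\ip{\ba_i,\be_i}\Bigr)
+\bigl(\tfrac{19}3m+10\bigr)|A^\circ|^2\\
+\tfrac{352}{39}\ip{A^\circ s,\sigma}+\bigl(\tfrac{121}{117}m+\tfrac{220}{63}\bigr)|\sigma|^2<11417.
\end{multline}
Complete the square in $\sigma$ and use $|A^\circ s|^2\le md|A^\circ|^2$. The three terms outside the sum then add up to at least $Z|A^\circ|^2$, where
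\[
Z:=\frac{19}3m+10-\frac{20.37\,md}{1.034m+3.492}.
\]

\begin{lemma}\label{lem.lambda}
The largest eigenvalue $\lambda$ of the Gram matrix of the $y_i$ is at most $4+\frac16m$. Furthermore, $\overline{v^2}\le k^2$.
\end{lemma}

\begin{proof}
For a combination of $m'$ of the $y_i$ with coefficients $t_i\ge0$, \eqref{eq.products} gives $|\sum t_iy_i|^2\le(2+\frac16m')\sum t_i^2$. Split an arbitrary combination into its positive and negative parts and apply the triangle and Cauchy--Schwarz inequalities. This gives the bound on $\lambda$. Next, $\sum(k-v_i)^2=\sum\ip{s,y_i}^2\le\lambda md$. Hence, $\overline{v^2}\le k^2-(2k-\lambda)d\le k^2$.
\end{proof}

Choose a constant $\Gamma$ with $\frac{43}{13}<\Gamma\le Z/\lambda$. Then
\[
Z|A^\circ|^2\ge\Gamma\sum_i|A^\circ y_i|^2=\Gamma\sum_i\bigl(|\ba_i|^2+\tfrac6{13}\eta_i^2\bigr).
\]
Completing the square in each $\ba_i$, we derive from \eqref{eq.sum} that
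\begin{equation}\label{eq.average}
\frac1m\sum_i\Bigl(R_i+\frac6{13}\Gamma\eta_i^2-\frac{(778/13)^2}{\Gamma-43/13}\,|\be_i|^2\Bigr)<\frac{11417}m.
\end{equation}

Regard the left-hand side as a polynomial in $N$, with all $\xi_i$ and $v_i$ fixed. It increases for $N\ge249$. Indeed, $\bar v\le k\le4.5$ and, by \eqref{eq.budget}, $|\bar\xi|\le|\sigma|\sqrt{d/m}<23.4$. These bounds give $\partial\bar R/\partial N>0$ and $\bar\eta<0$. So we can put $N=249$.

Minimizing each summand over $\xi_i$ then leaves a quadratic polynomial in $v_i$. For $v_i\ge0$, it is at least $c_0-c_1v_i-c_2v_i^2$, with the coefficients listed against $\Gamma$ in the table below. By Lemma~\ref{lem.lambda}, \eqref{eq.average} implies that
\[
D:=c_0-c_1\bar v-c_2k^2-11417/m<0.
\]
The table contradicts this inequality in every case.
\[
\begin{array}{cc|c|rrr|r}
m&\bar v&\Gamma&c_0&c_1&c_2&D>\\\hline
4&2&7&7920&2140&68&300\\
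5&[2,\,2.4]&8&8330&1820&95&900\\
6,\dots,15&[2,\,7/3]&7&7920&2140&68&400\\
6,\dots,15&(7/3,\,3]&8&8330&1820&95&100\\
7,\dots,15&(3,\,3.8]&10&9130&1550&119&60\\
11,\dots,15&(3.8,\,4.5]&13&10290&1490&129&200
\end{array}
\]

Here is how the rows are checked. The graph of lines has no triangles and all valencies are at least $2$, so $m\ge4$. For $m=4$, the graph is a quadrangle, $\lambda=4$, and $Z/\lambda>7.05$. For $m=5$, it is a pentagon ($\lambda<3.7$) or $K_{2,3}$ ($\lambda<4.5$), and $Z/\lambda>8.1$.

For $m\ge6$, the last four rows cover all cases, since $\bar v\le k$. The quotient $Z/(4+\frac16m)$ increases with both $m$ and $\bar v$ in this range. At
\[
(m,\bar v)=(6,2),\quad(6,\tfrac83),\quad(7,\tfrac73),\quad(7,3),\quad(11,3.8)
\]
it exceeds $7$, $8$, $8$, $10$, $13$, respectively. (If $m=6$ and $\bar v>\frac73$, then $\bar v\ge\frac83$.) So each listed $\Gamma$ is admissible. Finally, $D$ decreases in $\bar v$ and is concave in $m$. It therefore suffices to evaluate it at the largest $\bar v$ and the two extreme values of $m$ in each row. This proves Theorem~\ref{th.few}.\qed

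\section{Singular $K3$-sextics}\label{S.sing}

\begin{theorem}\label{th.sing}
A singular $K3$-sextic $X$ has $N(X)\le243$.
\end{theorem}

\subsection{A change of polarization}
For a root $r\in\Delta$, put
\[
h':=2h-3r,\qquad \NS':=(h-2r)^\perp\subset\NS.
\]
Then $h'\in\NS'$ and $h'^2=6$. The lattice $\NS'$ is primitive and hyperbolic, of rank at most $19$. A class $p\in\NS'$ with $p\cdot h'=j$ has $p\cdot r=j$ and $p\cdot h=2j$. If $p$ were $2$-isotropic for $h'$, then $h-r-p$ would be $2$-isotropic for $h$. Hence, $(\NS',h')$ comes from a $K3$-sextic $X'$, whose root system is $\Delta\cap r^\perp$.

A conic class $c$ of $X$ with $c\cdot r=1$ is a line class of $X'$. Let $\mu(r)$ be the number of $W(\Delta)$-orbits containing a conic class not orthogonal to $r$. It follows that $\mu(r)$ is at most the number of lines in $X'$. By Theorem~\ref{th.known},
\begin{equation}\label{eq.mu}
\mu(r)\le42,\qquad\text{and}\qquad\mu(r)\le36\quad\text{if }\Delta\cap r^\perp\ne\varnothing.
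\end{equation}

\subsection{A single node}
Let $\Delta=\{\pm r\}$. Then $X'$ is smooth. It is not special, as a $3$-isotropic class $p\in\NS'$ would give the root $p-h+r\ne\pm r$ of $X$. The map $c\mapsto h-r-c$ takes the conic classes of $X$ orthogonal to $r$ to conics of $X'$. Thus, $N(X)$ is at most the total number of lines and conics in $X'$. By Proposition~\ref{prop.19}, $N(X)\le243$.

\subsection{Larger root systems}
Otherwise, $\Delta$ contains a subsystem $\Delta'$ of type $2\bA_1$ or $\bA_2$. Assume that $N\ge244$. Choose a representative in each of the $N$ orbits and spread a unit mass uniformly over its $W(\Delta')$-orbit. Let $\psi$ be the sum of these functions. By Lemma~\ref{lem.code}, distinct orbits contribute no cross terms to $F(\psi)$. Two classes that differ by a root have product $\frac53$, and $f(\frac53)=6$. On the other hand, \eqref{eq.F} gives $F(\psi)\ge|A_\psi|^2-\frac8{27}N^2$.

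Let $\Delta'=\{\pm r_1,\pm r_2\}$. Suppose that $\mu_i$ representatives are not orthogonal to $r_i$ and that $j$ are orthogonal to neither root. Then $\mu:=\mu_1+\mu_2\le72$ by \eqref{eq.mu}. The projections of the latter $j$ representatives to $\Delta'^\perp$ have square $\frac53$. Their pairwise products are at most $-\frac13$, as one sees by reflecting them so that $c\cdot r_1=c\cdot r_2=1$. Hence, $j\le6$.

The $W(\Delta')$-orbits of size $1$, $2$, $4$ contribute $24$, $15$, $9$ to $F(\psi)$, so that $F(\psi)=24N-9\mu+3j$. The trace of $A_\psi$ is $\frac12\mu$ on the plane $\R\Delta'$ and $\frac83N-\frac12\mu$ on its complement. Therefore,
\[
\tfrac18\mu^2+\tfrac1{17}\bigl(\tfrac83N-\tfrac12\mu\bigr)^2-\tfrac8{27}N^2+9\mu-24N\le18.
\]
For $\mu\le72$ and $N\ge244$, the left-hand side decreases in $\mu$ and increases in $N$. At $(\mu,N)=(72,244)$ it exceeds $24$, a contradiction.

Let $\Delta'=\bA_2$. By Lemma~\ref{lem.code}, the projection of a conic class to $\R\Delta'$ is either $0$ or a shortest vector of the dual lattice, of square $\frac23$. By \eqref{eq.mu}, there are $\mu\le42$ representatives of the latter kind. Each has an orbit of size $3$ and contributes $12$ to $F(\psi)$. As above,
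\[
\tfrac29\mu^2+\tfrac1{17}\bigl(\tfrac83N-\tfrac23\mu\bigr)^2-\tfrac8{27}N^2+12\mu-24N\le0.
\]
The left-hand side is smallest at $(\mu,N)=(42,244)$, where it exceeds $200$. This proves Theorem~\ref{th.sing}.\qed

\section{Other surfaces}\label{S.other}

\begin{theorem}\label{th.other}
If a sextic $X$ has finitely many conics and is not a $K3$-sextic, then it has at most $241$ conics.
\end{theorem}

\begin{proof}
Let $Y$ be the minimal resolution of the normalization of $X$. Denote by $H$ its hyperplane class, by $K$ its canonical class, and by $\rho$ its Picard rank. By Castelnuovo's bound, a general hyperplane section of $X$ has arithmetic genus at most $4$. Let $g$ be its geometric genus. Then $K\cdot H=2g-8$, and the one-dimensional part of $\operatorname{Sing}X$ has degree at most $4-g$.

If $g=4$, the section is a canonical curve, and $X$ is a normal complete intersection of a quadric and a cubic. Then $-K$ is an effective exceptional divisor. It is nonzero, since $X$ is not a $K3$-sextic. If $g\le3$, then $K\cdot H<0$. In both cases $Y$ is birationally ruled, so that $K^2\le10-\rho$.

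If $K+H$ is nef, the inequality $(K+H)^2\ge0$ gives $\rho\le4g$. If it is not, the cone theorem gives $\rho\le2$, since $Y$ has no $(-1)$-curve orthogonal to $H$. Thus, $\rho\le16$ if $g=4$ and $\rho\le12$ otherwise.

A conic not contained in $\operatorname{Sing}X$ lifts to a smooth rational curve $C\subset Y$. We have $C^2<0$, as otherwise $C$ would move in a family of conics. As in \S\ref{s.vectors}, assign to $C$ the vector $x=C-\frac13H$ of the Euclidean space $H^\perp\otimes\R$. This space has dimension $\rho-1$, and $\ip{x,x'}=\frac23-C\cdot C'$.

Consider first the conics with $C^2=-1$. Append to their vectors a common coordinate $1/\sqrt3$. They become roots of a root lattice of rank at most $\rho$, and they all have degree $1$ in a $\mathbb Z$-grading of this lattice. Let $\Phi$ be its root system. By \'E.~Cartan's inequality, the trace of an involution of a semisimple Lie algebra is at least minus the rank. So $\Phi$ has at most $\frac12|\Phi|+\rho$ roots of odd degree, and at most half of them have degree $1$. Since $|\Phi|\le480$ in rank at most $16$ and $|\Phi|\le264$ in rank at most $12$, there are at most $128$ such conics if $g=4$ and at most $72$ otherwise.

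Let $g=4$. Since $K\cdot C\le0$, the remaining conics have $C^2=-2$ and $K\cdot C=0$. No two are coplanar, as their plane would lie in both the quadric and the cubic. Hence, $C\cdot C'\le2$, and these conics form a code in $\R^{14}$. By Lemma~\ref{lem.DGS}, the total is at most $128+113=241$.

Let $g\le3$. After normalization, the $n$ conics with $C^2\le-2$ give unit vectors in $\R^{11}$ with pairwise products $t\le\frac14$. Sum the polynomial
\[
\bigl(t-\tfrac14\bigr)\bigl(t+\tfrac13\bigr)^2
=\bigl(t^3-\tfrac3{13}t\bigr)+\tfrac5{12}\bigl(t^2-\tfrac1{11}\bigr)+\tfrac{41}{234}t+\tfrac1{99}
\]
over all ordered pairs. As in \eqref{eq.F}, this gives $\frac1{99}n^2\le\frac43n$, that is, $n\le132$. At most two conics lie in $\operatorname{Sing}X$, and the total is at most $72+132+2=206$.
\end{proof}

\section{Proofs of the principal results}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.main} and Corollary~\ref{cor.all}}\label{proof.main}
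A sextic with more than $243$ conics is a smooth $K3$-sextic by Theorems~\ref{th.sing} and~\ref{th.other}. Its Picard rank is $20$ by Lemma~\ref{lem.DGS}.

Assume that $X$ has at least $249$ conics and is neither $X_{42,60}$ nor $Y_{42,60}$. By Proposition~\ref{prop.special}, it is not special, so its quadric is smooth. By Proposition~\ref{prop.many} and Theorem~\ref{th.few}, it has no lines. The two exceptional surfaces contain lines and have exactly $249$ conics, see Theorem~\ref{th.known}.

Corollary~\ref{cor.all} follows from statement (1) and \cite[Theorem 1.1]{conics}.\qed

\subsection{Proof of Corollary~\ref{cor.cubic}}\label{proof.cubic}
As in \cite[\S9.3]{DIO}, we project from a node $o$. The cubic has an equation $z_0f_2+f_3=0$, where $f_2$ is a nondegenerate quadratic form in $z_1,\dots,z_5$. The surface $X:=\{f_2=f_3=0\}$ is a $K3$-sextic, with one node for each node of the cubic other than $o$. It determines the cubic up to projective equivalence.

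The planes through $o$ correspond to the lines in $X$. Any other plane is the graph of a linear form over a plane $\Pi\subset\PP^4$ on which $f_2$ divides $f_3$. Since $f_2|_\Pi\ne0$, this linear form is unique. The cycle $C:=\Pi\cap\{f_2=0\}\subset X$ determines $\Pi$. This holds also for a double line, because a smooth quadric threefold is tangent along a given line to exactly one plane.

There are at most $N(X)$ such cycles. Indeed, on the resolution of $X$, let $G$ be the fixed part of the pencil of hyperplanes through $\Pi$. It projects to $C$. The class $h-G$ is nef of degree $4$, so its square is $0$ or $2$ by the Hodge index theorem. In the latter case, $G$ would be $2$-isotropic. Hence, $G$ is a conic class. Two distinct cycles giving the same $W(\Delta)$-orbit would be linearly equivalent Weil divisors on $X$. Then $X$ would be covered by curves of degree at most $2$, which is impossible.

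Thus, the cubic has at most $m+N(X)$ planes, where $m$ is the number of lines in $X$. If $X$ is singular, this is at most $36+243$. If $X$ is smooth, it has no triangle of lines, since the plane of a triangle would lie in the quadric. Hence, $m\le36$, and for $m>0$ Theorem~\ref{th.main} gives at most $36+248=284$ planes.

Finally, if $X$ is smooth and $m=0$, the planes are in bijection with the conics. There are at most $285$ of them, with equality only for $X_{285}$. By Theorem~\ref{th.main}, this surface lies on a smooth quadric, so it does define a nodal cubic.\qed

\begin{remark}\label{rem.291}
The value $291=42+249$ in \cite[Example 9.3]{DIO} is obtained by inverting this construction for a sextic with $42$ lines. Since $\Psi_{42}$ contains triangles, the quadric of such a sextic is singular. The point $o$ of the resulting cubic is therefore not an ordinary double point.
\end{remark}

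\begin{thebibliography}{9}

\bibitem{BV}
C.~Bachoc and F.~Vallentin, \emph{New upper bounds for kissing numbers from semidefinite programming}, J. Amer. Math. Soc. \textbf{21} (2008), 909--924.

\bibitem{lines}
A.~Degtyarev, \emph{Lines on smooth polarized $K3$-surfaces}, Discrete Comput. Geom. \textbf{62} (2019), 601--648.

\bibitem{models}
A.~Degtyarev, \emph{Smooth models of singular $K3$-surfaces}, Rev. Mat. Iberoam. \textbf{35} (2019), 125--172.

\bibitem{conics}
A.~Degtyarev, \emph{Conics in sextic $K3$-surfaces in $\PP^4$}, Nagoya Math. J. \textbf{246} (2022), 273--304.

\bibitem{quartics}
A.~Degtyarev, \emph{Conics on smooth quartic surfaces}, arXiv:2407.00493.

\bibitem{DIO}
A.~Degtyarev, I.~Itenberg, and J.~C.~Ottem, \emph{Planes in cubic fourfolds}, Algebr. Geom. \textbf{10} (2023), 228--258.

\bibitem{DR}
A.~Degtyarev and S.~Rams, \emph{Lines on $K3$-sextics with simple singularities}, arXiv:2512.08018.

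\bibitem{DGS}
P.~Delsarte, J.-M.~Goethals, and J.~J.~Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{SD}
B.~Saint-Donat, \emph{Projective models of $K$-$3$ surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\end{thebibliography}

\end{document}
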